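\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Sums of linear images in vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k\geq 2$ and let $L_1,\dots,L_k$ be injective linear maps between vector spaces over $\F_p$. Suppose that $\dim(L_1U+\dots+L_kU)\geq \dim U+\delta$ for every subspace $U$ of large enough finite dimension. We prove that
$$|L_1A+\dots+L_kA|\geq p^{\delta}|A|$$
for every large enough finite set $A$, with no error term. We find the sharp constants for sums of dilates in characteristic $p$. For arbitrary linear maps over $\Q$, we find the largest $\theta$ for which $|L_1A+\dots+L_kA|\geq |A|^\theta$ always holds.
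\end{abstract}

\section{Introduction}

Let $V$ and $W$ be vector spaces and let $L_1,\dots,L_k:V\to W$ be linear maps. For $A\subset V$ we write
$$L(A)=L_1A+\dots+L_kA=\{L_1a_1+\dots+L_ka_k : a_1,\dots,a_k\in A\}.$$
If $V=W$ is a field and $L_i$ is multiplication by $\lambda_i$, this is the sum of dilates $\lambda_1\cdot A+\dots+\lambda_k\cdot A$. We ask how small $L(A)$ can be in terms of $|A|$.

For $A\subset\Z$, Balog and Shakan \cite{BS1} sharpened a result of Bukh \cite{Bu} to $|A+q\cdot A|\geq(|q|+1)|A|-O_q(1)$. In \cite{BS2} they improved the coefficient for sets of full rank in $\Z^d$, where the best coefficient was later found by Mudgal \cite{Mu}. They also proposed replacing dilations by other linear maps. In characteristic zero this has led to the following two theorems, due to Conlon and Lim and to Yan.

\begin{thm}\label{CL}\cite{CL2} Let $\lambda_1,\dots,\lambda_k$ be nonzero algebraic numbers. There is an explicit constant $h$, a height of the point $(\lambda_1:\dots:\lambda_k)$, such that finite sets $A\subset\mathbb{C}$ satisfy
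$$|\lambda_1\cdot A+\dots+\lambda_k\cdot A|\geq h|A|-o(|A|),$$
and $h$ cannot be increased.
\end{thm}

\begin{thm}\label{Yan}\cite{Ya} Let $L_1,\dots,L_k$ be an irreducible and coprime family of integer $d\times d$ matrices. Then finite sets $A\subset\Z^d$ satisfy
$$|L(A)|\geq\Big(\sum_{i=1}^k|\det L_i|^{1/d}\Big)^d|A|-O(|A|^{1-1/d}).$$
\end{thm}

The second settles a conjecture of Bukh. The introductions of \cite{CL2} and \cite{Ya} give the definitions and the history.

Less is known in characteristic $p$. The main tool there is the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao.

\begin{thm}\label{PFR}\cite{GGMT2} Let $A$ be a finite nonempty subset of a vector space over $\F_p$ with $|A+A|\leq K|A|$. Then $A$ is covered by at most $(2K)^{O(p^3)}$ cosets of a subspace of size at most $|A|$.
\end{thm}

Bloom \cite{Bl} used it to describe the sets $A\subset\F_p[t]$ with $|A+t\cdot A|\leq K|A|$, and applied his description to transcendental dilates. Passing from a set to a subspace by Theorem \ref{PFR} alone turns $K$ into $K^{O(1)}$, so it cannot give sharp constants. Our main theorem says that $K$ need not change at all. The maps need not commute, no irreducibility is assumed, and $V$ may have infinite dimension. Throughout, $C$ is a constant depending only on $p$, and is absolute when the field is $\Q$.

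\begin{thm}\label{main}
Let $V,W$ be vector spaces over $\F_p$, let $k\geq2$, and suppose that $L_1$ and $L_2$ are injective. Let $A\subset V$ be finite and nonempty, and put $K=|L(A)|/|A|$. Then there are finite subspaces $U^-\subset U\subset U^+$ with
$$A\subset U^+,\qquad |U^-|\leq|A|,\qquad \dim U^+-\dim U^-\leq(kK)^C,$$
such that
$$|L(U)|\leq K|U|.$$
Moreover, either $U$ can be chosen so that this inequality is strict, or $A$ is a union of cosets of $U^-$.
\end{thm}

Both $\dim U$ and $\log_p|A|$ lie between $\dim U^-$ and $\dim U^+$. Applying the theorem to a set with $K<p^\delta$ therefore gives the following.

\begin{cor}\label{exact}
Let the maps be as in Theorem \ref{main} and let $\delta$ be a positive integer. Suppose that $\dim L(U)\geq\dim U+\delta$ for all finite subspaces $U$ with $m\leq\dim U\leq m'$, where $m'=\infty$ is allowed. Put $M=(kp^\delta)^C$. Then
$$|L(A)|\geq p^\delta|A|\qquad\text{whenever}\qquad m+M\leq\log_p|A|\leq m'-M.$$
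\end{cor}

Thus, if $\dim L(U)-\dim U$ has a finite lower limit $\delta$ as $\dim U\to\infty$, the least value of $|L(A)|/|A|$ over large sets is exactly $p^\delta$. This is in contrast with Theorem \ref{Yan}, whose error term is best possible in general.

For an example in finite dimension, suppose that $\F_{p^n}=\F_p(\lambda)$. No nonzero proper subspace is invariant under $\lambda$, so there is a constant $C_p$, independent of $n$ and $\lambda$, such that $A\subset\F_{p^n}$ satisfies
$$|A+\lambda\cdot A|\geq p|A|\qquad\text{whenever}\qquad C_p\leq|A|\leq p^n/C_p.$$
The span of $1,\lambda,\dots,\lambda^j$ gives equality for $j\leq n-2$. For $p\geq3$, the set $\{0,1\}$ shows that a lower bound on $|A|$ is needed.

When $K$ grows with $|A|$ we use a companion result, which gives up a little in $K$ in return for polynomial bounds.

\begin{thm}\label{poly}
Let the maps be as in Theorem \ref{main}, let $K\geq2$ and $0<\varepsilon\leq1$. Suppose that $A$ is finite and nonempty with $|L(A)|\leq K|A|$. Then there is a subspace $U$ with
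$$|L(U)|\leq K^{1+\varepsilon}|U|,\qquad K^{-C/\varepsilon}|A|\leq|U|\leq K^{C/\varepsilon}|A|,$$
and $A$ is covered by at most $K^{C/\varepsilon}$ cosets of $U$.
\end{thm}

Together these theorems determine the growth of sums of dilates in characteristic $p$. Let $\lambda_1,\dots,\lambda_k$ be nonzero elements of a field $F$ of characteristic $p$. Let $E$ be the subfield generated by the ratios $\lambda_i/\lambda_1$, and let $r$ be its transcendence degree over $\F_p$. If $r=0$ then $E$ is finite and there need be no growth, so suppose that $r\geq1$. Let $\Lambda$ be the $\F_p$-span of the ratios, and $\Lambda^n$ the span of the $n$-fold products of elements of $\Lambda$. By Hilbert's theorem, $\dim\Lambda^n$ is a polynomial in $n$ for large $n$, with
\begin{equation}\label{hilbert}
\dim\Lambda^n=\Delta\frac{n^r}{r!}+O(n^{r-1}).
\end{equation}
The positive integer $\Delta$ is the degree of the projective variety over $\F_p$ with generic point $(\lambda_1:\dots:\lambda_k)$.

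\begin{thm}\label{dilates}
Let $A$ range over the finite subsets of $F$.

$(i)$ If $r=1$, then every large enough $A$ satisfies
$$|\lambda_1\cdot A+\dots+\lambda_k\cdot A|\geq p^{\Delta}|A|,$$
and equality holds for arbitrarily large $A$.

$(ii)$ If $r\geq2$, then as $|A|\to\infty$,
$$\log_p\frac{|\lambda_1\cdot A+\dots+\lambda_k\cdot A|}{|A|}\geq\Big(r\big(\Delta/r!\big)^{1/r}-o(1)\Big)(\log_p|A|)^{1-1/r},$$
and the constant cannot be increased.
\end{thm}

When $r=1$, the number $p^\Delta$ is the usual height of $(\lambda_1:\dots:\lambda_k)$ over the function field $E$. So part $(i)$ is the analogue of Theorem \ref{CL}, in exact form. For instance, if the $\lambda_i\in\F_p[t]$ have no common factor and their ratios generate $\F_p(t)$, then $\Delta=\max_i\deg\lambda_i$. For algebraically independent $t$ and $u$, part $(ii)$ gives
$$|A+t\cdot A+u\cdot A|\geq p^{(\sqrt2-o(1))\sqrt{\log_p|A|}}\,|A|.$$

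The method also applies in characteristic zero. In the next theorem the maps may be singular, and $V$ and $W$ may have different dimensions.

\begin{thm}\label{exponent}
Let $V\neq0$ and $W$ be vector spaces over $\Q$ or over $\F_p$, and let $L_1,\dots,L_k$ be any linear maps. Let $\theta$ be the infimum of $\dim L(U)/\dim U$ over the nonzero subspaces $U\subset V$ of finite dimension. Then
$$|L(A)|\geq|A|^\theta$$
for every finite nonempty $A\subset V$, and no larger exponent has this property.
\end{thm}

\begin{thm}\label{zero}
Let $V,W$ be vector spaces over $\Q$, let $k\geq2$, and suppose that $L_1$ and $L_2$ are injective. Let $A\subset V$ be finite, put $K=|L(A)|/|A|$, and suppose that $|A|\geq\max(2,K^C)$. Then there is a nonzero subspace $U$ with
$$\dim U\leq C\log K,\qquad \frac{\dim L(U)}{\dim U}\leq1+C\,\frac{\log K}{\log|A|}.$$
In particular, if $\dim L(U)>\dim U$ for every nonzero $U$ of finite dimension, then every finite nonempty $A$ satisfies
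\begin{equation}\label{gap}|L(A)|\geq e^{c\sqrt{\log|A|}}|A|,\end{equation}
where $c>0$ is absolute.
\end{thm}

Conlon and Lim \cite{CL1} proved \eqref{gap} for $A+\lambda\cdot A$ with $\lambda$ transcendental. In that case a construction of Konyagin and \L aba \cite{KL} shows that it is sharp apart from the value of $c$, which we do not try to optimize. Theorem \ref{zero} extends the bound to arbitrary operators, for example to noncommuting invertible complex matrices acting on $\mathbb{C}^d$.

We do not know how close to $A$ the subspace in Theorem \ref{main} can be taken. Since $|L(U)|/|U|$ is a power of $p$, Theorem \ref{poly} confirms the following unless $K$ lies just below such a power.

\begin{conj}
Under the hypotheses of Theorem \ref{main} there is a subspace $U$ with $|L(U)|\leq K|U|$ and $\big|\dim U-\log_p|A|\big|\leq(\log 2kK)^C$.
\end{conj}

All of the proofs begin with Lemma \ref{extremal}, which says that subspaces minimize certain combinations of entropies. This lemma is a variant of known results. For one summand it is a form of the discrete H\"older--Brascamp--Lieb inequality \cite{Ch}, and Lau and Nair \cite{LN} proved a version in which the summands may have different distributions. Yan \cite[Lemma 2.1]{Ya} deduced from \cite{Ch} that, on a finite abelian group, $|L(A)|\geq|A|$ holds for all sets if it holds for all subgroups. Our proof of the lemma uses the splitting into a sum and a fibre found in Ar\i kan's channel polarization \cite{Ar}, in the work of Geng and Nair \cite{GN}, and in \cite{GGMT1}.

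The lemma does not by itself control the size of the subspace. The main new step is to compare $A$ with its periodization by a large subspace and to show that the errors in this comparison can be absorbed completely.

\section{Proof of Theorems \ref{main} and \ref{poly}}

In this section all vector spaces are over $\F_p$. Logarithms are natural unless a base is shown, and $H$ denotes Shannon entropy. If $X$ is a random variable in $V$, then $L(X)$ denotes $L_1X_1+\dots+L_kX_k$, where $X_1,\dots,X_k$ are independent copies of $X$.

\begin{lem}\label{extremal}
Let $V$ be finite, let $L_1,\dots,L_k$ be any linear maps on $V$, and let $V_0\subset V$ be a subspace. Let $\theta\in\mathbb{R}$ and $\eta\geq0$. For every random variable $X$ in $V$ there is a subspace $U\subset V$ such that
\begin{multline*}
\log|L(U)|+\eta\log[U:U\cap V_0]-\theta\log|U|\\
\leq H(L(X))+\eta H(X\bmod V_0)-\theta H(X).
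\end{multline*}
\end{lem}

\begin{proof}
We enlarge the problem by allowing conditioning. Given a pair of random variables $(X,T)$ with $X$ in $V$, take independent copies $(X_i,T_i)$ and put
$$\Phi(X|T)=H\Big(\sum_iL_iX_i\,\Big|\,T_1,\dots,T_k\Big)+\eta H(X\bmod V_0\,|\,T)-\theta H(X|T).$$
Constant $T$ gives the right side of the lemma.

Both $\Phi(X|T)$ and $H(X|T)$ depend only on the law $\pi$ of the conditional distribution of $X$ given $T$. This is a probability measure on the simplex of distributions on $V$, and every such measure occurs. These measures form a weakly compact set. The two quantities are continuous on it, being integrals of continuous functions against powers of $\pi$. So we may choose $(X,T)$ to minimize $\Phi(X|T)$ and, subject to this, to maximize $H(X|T)$.

Let $(X',T')$ be an independent copy of $(X,T)$. We claim that
\begin{equation}\label{split}
\Phi(X+X'\,|\,T,T')+\Phi(X\,|\,X+X',T,T')\leq2\Phi(X|T).
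\end{equation}
Take $2k$ independent copies $(X_i,T_i)$, $(X_i',T_i')$. Write $Y=\sum_iL_iX_i$ and $Y'=\sum_iL_iX_i'$, and let $\mathbf{T}$ be the list of all the $T_i$ and $T_i'$. The sums $X_i+X_i'$ determine $Y+Y'$, so
\begin{align*}
2H(Y|\mathbf{T})=H(Y,Y'|\mathbf{T})&=H(Y+Y'|\mathbf{T})+H(Y\,|\,Y+Y',\mathbf{T})\\
&\geq H(Y+Y'|\mathbf{T})+H\big(Y\,\big|\,(X_i+X_i')_{i\leq k},\mathbf{T}\big).
\end{align*}
This is \eqref{split} for the first term of $\Phi$. The same computation with a single map applies to the second term. For the identity map it is an equality, which handles the third term. This proves \eqref{split}.

Both pairs on the left of \eqref{split} must therefore minimize $\Phi$. By our second choice, $H(X+X'|T,T')\leq H(X|T)$. On the other hand, any two distributions satisfy $H(\mu*\mu')\geq H(\mu)$. Hence $H(\mu*\mu')=H(\mu)$ for almost all pairs $\mu,\mu'$ drawn from $\pi$, and by continuity for all pairs in the support of $\pi$.

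Let $U_\mu$ be the span of the differences of points in the support of $\mu$. Entropy is strictly concave, so $H(\mu*\mu')=H(\mu)$ means that $\mu$ is invariant under $U_{\mu'}$. Taking $\mu'=\mu$ shows that $\mu$ is uniform on a coset of $U_\mu$. Taking a general $\mu'$ then shows that $U_{\mu'}\subset U_\mu$. Thus $U_\mu$ is the same subspace $U$ throughout the support of $\pi$, and the minimum of $\Phi$ equals the left side of the lemma.
\end{proof}

For the rest of the section we assume that $k\geq2$, that $L_1,L_2$ are injective, and that $|L(A)|\leq K|A|$. We use the Pl\"unnecke--Ruzsa inequality in the form that $|B+B'|\leq K|B|$ implies $|B'+B'|\leq K^2|B|$; see \cite{Pe}. With $B=L_1A$ and $B'=L_2A$ it gives
\begin{equation}\label{doubling}|A+A|\leq K^2|A|.\end{equation}
By Theorem \ref{PFR}, the set $A$ is covered by $R$ cosets of a subspace $V_0$, where
\begin{equation}\label{cover}
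R\leq(2K)^{C_0},\qquad |A|/R\leq|V_0|\leq|A|,
\end{equation}
and $C_0\geq1$ depends only on $p$. Let $U^+$ be the span of these cosets, so that $\dim U^+\leq\dim V_0+R$. From now on $X$ is uniform on $A$.

\begin{proof}[Proof of Theorem \ref{poly}]
For a subspace $U\subset U^+$ put
\begin{align*}
d(U)&=\log[U:U\cap V_0]+\log[V_0:U\cap V_0]\\
&=2\log[U:U\cap V_0]+\log|V_0|-\log|U|.
\end{align*}
Let $\sigma=\varepsilon/(4C_0)$, and apply Lemma \ref{extremal} in $U^+$ with $\theta=1+\sigma$ and $\eta=2\sigma$. We have $H(L(X))\leq\log K|A|$ and $H(X\bmod V_0)\leq\log R\leq2C_0\log K$. So we obtain a subspace $U$ with
\begin{align*}
\log\frac{|L(U)|}{|U|}+\sigma d(U)&\leq\log K+\sigma\big(2\log R+\log|V_0|-\log|A|\big)\\
&\leq(1+\varepsilon)\log K.
\end{align*}
Both terms on the left are nonnegative. Hence $|L(U)|\leq K^{1+\varepsilon}|U|$ and $d(U)\leq8C_0\varepsilon^{-1}\log K$. The remaining claims follow from \eqref{cover}.
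\end{proof}

We turn to Theorem \ref{main}, and now take $K=|L(A)|/|A|$. Put $S=L(A)$ and $Y=L(X)$, and let $\nu$ be the distribution of $Y$. We first find a large subspace under which $Y$ is almost periodic.

\begin{lem}\label{periods}
Let $0<\tau\leq1$ and $Q=KR^2$. There is a subspace $U^-\subset V_0$ of codimension at most $2kQ^5/\tau^4$ such that
$$H(Y+Z')-H(Y)\leq\tau,$$
where $Z'$ is uniform on $L(U^-)$ and independent of $Y$.
\end{lem}

\begin{proof}
Let $W_0=L_1V_0$, and let $A_0$ be a largest intersection of $A$ with a coset of $V_0$. Then $|A_0|\geq|A|/R$, and $L_1A_0$ lies in one coset of $W_0$. Put $B=L_2A+\dots+L_kA$. Since $|L_1A_0+B|\leq K|A|$, the set $B$ meets at most $KR$ cosets of $W_0$. Therefore
\begin{equation}\label{support}|S+W_0|\leq Q|A|.\end{equation}
It also follows that, for each $j$, some $|A|/Q$ or more elements of $A_0$ are sent by $L_j$ into a single coset of $W_0$. Taking differences, we see that
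\begin{equation}\label{index}
\{u\in V_0:L_ju\in W_0\}\ \text{ has index at most $Q$ in $V_0$.}
\end{equation}

Write $\nu=\mu*\mu'$, where $\mu$ is uniform on $L_1A$ and $\mu'$ is the distribution of $L_2X_2+\dots+L_kX_k$. As $L_2$ is injective, $\|\mu'\|_2^2\leq\|\mu'\|_\infty\leq1/|A|$. For a character $\xi$ of the finite group $L(U^+)$, put $\widehat\mu(\xi)=\sum_w\mu(w)\xi(w)$. Split $\mu$ into its restrictions $\mu_1,\dots,\mu_R$ to cosets of $W_0$. Then
$$|\widehat\mu(\xi)|\leq\sum_{i=1}^R|\widehat{\mu_i}(\xi)|,$$
and the right side depends only on the restriction $\chi$ of $\xi$ to $W_0$. Call it $g(\chi)$. By the Cauchy--Schwarz inequality and Parseval's identity,
$$\sum_\chi g(\chi)^2\leq R\,|W_0|\,\|\mu\|_2^2\leq R.$$

Put $\rho=(\tau/Q)^2$. Let $W_1\subset W_0$ be the common kernel of the characters $\chi$ with $g(\chi)>\rho$, of which there are at most $R/\rho^2$. Define
$$U^-=\{u\in V_0:L_ju\in W_1\text{ for all }j\}.$$
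By \eqref{index}, its codimension in $V_0$ is at most $k(\log_pQ+R/\rho^2)\leq2kQ^5/\tau^4$.

Let $\bar\nu$ be the distribution of $Y+Z'$. The Fourier transform of $\nu-\bar\nu$ vanishes at the characters that are trivial on $L(U^-)$. At any other character it equals $\widehat\mu\,\widehat{\mu'}$, and there $|\widehat\mu|\leq\rho$ because $L(U^-)\subset W_1$. Hence
$$\|\nu-\bar\nu\|_2\leq\rho\|\mu'\|_2\leq\rho|A|^{-1/2}.$$

The function $\phi(x)=-x\log x$ satisfies $|\phi(x)-\phi(y)|\leq|x-y|^{1/2}$ on $[0,1]$. Indeed, by concavity the left side is at most $\max(\phi(s),\phi(1-s))\leq\sqrt s$, where $s=|x-y|$. Both $\nu$ and $\bar\nu$ are bounded by $1/|A|$ and supported on $S+W_0$. So H\"older's inequality and \eqref{support} give
\begin{align*}
H(\bar\nu)-H(\nu)&=\frac1{|A|}\sum_w\big(\phi(|A|\bar\nu(w))-\phi(|A|\nu(w))\big)\\
&\leq|A|^{-1/2}\,(Q|A|)^{3/4}\,\|\nu-\bar\nu\|_2^{1/2}\leq Q\rho^{1/2}=\tau.\qedhere
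\end{align*}
\end{proof}

Fix $U^-$ as in Lemma \ref{periods}, with
$$\tau=\frac1{32k^2K^2}.$$
By \eqref{cover}, we have $|U^-|\leq|A|$ and $\dim U^+-\dim U^-\leq(kK)^C$. If some subspace $U$ between $U^-$ and $U^+$ has $|L(U)|<K|U|$, then Theorem \ref{main} holds. We therefore assume that
\begin{equation}\label{assume}
K_*:=\min_{U^-\subset U\subset U^+}\frac{|L(U)|}{|U|}\geq K.
\end{equation}
We must show that $K_*=K$ and that $A$ is a union of cosets of $U^-$.

Write $W^-=L(U^-)$. Let $\alpha(x)$ be the density of $A$ in the coset $x+U^-$, and $\beta(w)$ the density of $S$ in the coset $w+W^-$. Let $Z$ be uniform on $U^-$ and independent of $X$. Then $X+Z$ has distribution $\alpha/|A|$, and $L(X+Z)$ has the distribution $\bar\nu$ of $Y+Z'$. The quantity
$$e:=H(X+Z)-\log|A|=\E\log\frac1{\alpha(X)}\geq0$$
vanishes exactly when $A$ is a union of cosets of $U^-$.

Apply Lemma \ref{extremal}, with $\theta=1$ and $\eta=0$, to the induced maps from $U^+/U^-$ to $L(U^+)/W^-$ and to the variable $X\bmod U^-$. After adding $\log|W^-|-\log|U^-|$ to both sides, it says that $H(Y+Z')-H(X+Z)\geq\log K_*$. That is,
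\begin{equation}\label{lower}
H(Y+Z')\geq\log|A|+e+\log K_*.
\end{equation}
This inequality forces most of $S$ to be exactly periodic.

\begin{lem}\label{full}
Assume \eqref{assume}, and let $S^*=\{w\in S:\beta(w)<1\}$. Then
$$|S^*|\leq\frac{|A|}{2k}.$$
\end{lem}

\begin{proof}
By \eqref{assume}, \eqref{lower} and Lemma \ref{periods},
$$\big(\log|S|-H(Y)\big)+e\leq\tau.$$
The first term is the relative entropy of $\nu$ with respect to $1_S/|S|$. The second is the relative entropy of $1_A/|A|$ with respect to $\alpha/|A|$. Since $\sqrt{2\tau}=1/(4kK)$, Pinsker's inequality gives
\begin{equation}\label{pinsker}
\Big\|\nu-\frac{1_S}{|S|}\Big\|_1\leq\frac1{4kK},\qquad\Big\|\frac{1_A}{|A|}-\frac{\alpha}{|A|}\Big\|_1\leq\frac1{4kK}.
\end{equation}

Now $\nu$ is the convolution of the images of $1_A/|A|$ under $L_1,\dots,L_k$, and $\bar\nu$ is the convolution of the images of $\alpha/|A|$. Pass from one to the other by changing one factor at a time. At each step the other factors include an image under $L_1$ or $L_2$, which is bounded by $1/|A|$. So the second bound in \eqref{pinsker} yields
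$$\|\nu-\bar\nu\|_\infty\leq k\cdot\frac1{4kK}\cdot\frac1{|A|}=\frac1{4|S|}.$$

If $w\in S^*$, then $\nu$ vanishes somewhere on $w+W^-$. As $\bar\nu$ is constant on this coset, $\nu(w)\leq1/(2|S|)$. The first bound in \eqref{pinsker} now gives $|S^*|/(2|S|)\leq1/(4kK)$, which is the claim.
\end{proof}

It remains to show that the exceptional set $S^*$ accounts for at most half of the term $e$ in \eqref{lower}.

\begin{proof}[Proof of Theorem \ref{main}]
The function $\beta/|S|$ is a probability distribution that is constant on cosets of $W^-$. Since relative entropy is nonnegative,
\begin{equation}\label{gibbs}
H(Y+Z')\leq\log|S|+\E\log\frac1{\beta(Y)}.
\end{equation}

Fix $x_1,\dots,x_k\in A$, and let $Z_1,\dots,Z_k$ be independent and uniform on $U^-$. The sum $\sum_iL_i(x_i+Z_i)$ is uniform on a coset of $W^-$, and it lies in $S$ whenever every $x_i+Z_i$ lies in $A$. Therefore
$$\beta\Big(\sum_iL_ix_i\Big)\geq\prod_i\alpha(x_i).$$
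Recall that $Y=\sum_iL_iX_i$, and that $\beta(Y)=1$ unless $Y\in S^*$. Conditionally on any one $X_i$, each value of $Y$ has probability at most $1/|A|$, because one of the other summands comes from an injective map. By Lemma \ref{full},
$$\E\log\frac1{\beta(Y)}\leq\sum_{i=1}^k\E\Big(1_{S^*}(Y)\log\frac1{\alpha(X_i)}\Big)\leq k\,\frac{|S^*|}{|A|}\,e\leq\frac e2.$$
Together with \eqref{lower} and \eqref{gibbs}, this gives
$$\log K_*+\frac e2\leq\log K.$$
In view of \eqref{assume}, we conclude that $K_*=K$ and $e=0$.
\end{proof}

\section{Proof of Theorem \ref{dilates}}

Dividing by $\lambda_1$, we may assume that $\lambda_1=1$. Subspaces and dimensions are taken over $\F_p$, and $UU'$ denotes the span of the products of elements of $U$ and $U'$. Thus $L(U)=\Lambda U$ for a subspace $U$. By the results of the previous section, it is enough to bound $\dim\Lambda U-\dim U$.

The first lemma is a Brunn--Minkowski inequality for subspaces of $E$. The use of a valuation for this purpose follows Kaveh and Khovanskii \cite{KK}, and the discrete inequality \eqref{BM} is the one used by Green and Tao \cite{GT}.

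\begin{lem}\label{valuation}
There is an integer $a\geq0$ such that, for every nonzero finite subspace $U\subset E$ and every $n\geq1$,
$$(\dim\Lambda^{n+a}U)^{1/r}\geq(\dim U)^{1/r}+(\dim\Lambda^n)^{1/r}.$$
\end{lem}

\begin{proof}
The field $E$ is a finite extension of a rational function field $\F_p(y_1,\dots,y_r)$. The latter has a valuation with value group $\Z^r$ and residue field $\F_p$, given by the lexicographically least monomial. Extend it to a valuation $v$ of $E$. The new value group is torsion-free and contains the old one with finite index, so we may identify it with $\Z^r$ as a group. The residue field has some finite degree $f$ over $\F_p$.

Write $v(U)$ for the set of valuations of the nonzero elements of $U$. Filtering $U$ by the valuation gives $|v(U)|$ successive quotients, each of dimension at most $f$. So
$$\dim U\leq f|v(U)|.$$
Let $\omega_1,\dots,\omega_f$ be elements of valuation zero that lift a basis of the residue field. If $u_1,\dots,u_s$ are nonzero and have distinct valuations, then the $fs$ products $\omega_lu_j$ are linearly independent. Choose $z_1,\dots,z_r$ whose valuations form the standard basis of $\Z^r$. Let $\Omega$ be the span of the elements $\omega_l\prod_{j\in J}z_j$, where $1\leq l\leq f$ and $J\subset\{1,\dots,r\}$. Then
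$$\dim\Omega\Lambda^nU\geq f\,\big|v(U)+v(\Lambda^n)+\{0,1\}^r\big|.$$

For finite nonempty $P,P'\subset\Z^r$, the Brunn--Minkowski inequality applied to $P+[0,1]^r$ and $P'+[0,1]^r$ gives
\begin{equation}\label{BM}|P+P'+\{0,1\}^r|^{1/r}\geq|P|^{1/r}+|P'|^{1/r}.\end{equation}
Combining the last three displays, we get
$$(\dim\Omega\Lambda^nU)^{1/r}\geq(\dim U)^{1/r}+(\dim\Lambda^n)^{1/r}.$$
Finally, $E$ is the field of fractions of the increasing union of the $\Lambda^n$. Clearing denominators gives $g\neq0$ and $a$ with $g\Omega\subset\Lambda^a$, and then $g\Omega\Lambda^nU\subset\Lambda^{n+a}U$.
\end{proof}

The second lemma is the linear form of an argument of Petridis \cite{Pe}; see Lecouvey \cite{Le}. We include its short proof.

\begin{lem}\label{petridis}
Let $U\subset E$ be a nonzero finite subspace, and put $\rho=\dim\Lambda U/\dim U$. Suppose that $\dim\Lambda U'\geq\rho\dim U'$ for every subspace $U'\subset U$. Then $\dim\Lambda^nU\leq\rho^n\dim U$ for all $n\geq1$.
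\end{lem}

\begin{proof}
It is enough to show that $\dim\Lambda DU\leq\rho\dim DU$ for every finite subspace $D\subset E$, since we may then take $D=\Lambda^{n-1}$. We use induction on $\dim D$. Adjoin an element $b\notin D$ to $D$, and let $U'=\{u\in U:bu\in DU\}$. Then $\dim DU$ increases by exactly $\dim U-\dim U'$. Since $b\Lambda U'\subset\Lambda DU$, the increase in $\dim\Lambda DU$ is at most
\[\dim\Lambda U-\dim\Lambda U'\leq\rho(\dim U-\dim U').\qedhere\]
\end{proof}

\begin{prop}\label{iso}
Put $\gamma=r(\Delta/r!)^{1/r}$. As $\dim U\to\infty$, finite subspaces $U\subset F$ satisfy
$$\dim\Lambda U-\dim U\geq(\gamma-o(1))(\dim U)^{1-1/r}.$$
\end{prop}

\begin{proof}
Since $E$ is infinite and $U$ is finite, some $E$-linear map $F\to E$ is injective on $U$. Replacing $U$ by its image does not increase $\dim\Lambda U$, so we may assume that $U\subset E$.

Put $m=\dim U$ and $s=\dim\Lambda U-\dim U$. Choose a nonzero subspace $U_1\subset U$ that minimizes $\rho=\dim\Lambda U_1/\dim U_1$. Then $\log\rho\leq s/m$. Lemmas \ref{valuation} and \ref{petridis}, applied to $U_1$, give
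$$\rho^{(n+a)/r}\geq1+\Big(\frac{\dim\Lambda^n}{\dim U_1}\Big)^{1/r}\geq1+\Big(\frac{\dim\Lambda^n}{m}\Big)^{1/r}.$$
Hence
$$s\geq\frac{rm}{n+a}\log\Big(1+\Big(\frac{\dim\Lambda^n}{m}\Big)^{1/r}\Big).$$
For fixed $n$, it follows that the lower limit of $s/m^{1-1/r}$ as $m\to\infty$ is at least $r(\dim\Lambda^n)^{1/r}/(n+a)$. By \eqref{hilbert}, this tends to $\gamma$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dilates}]
Suppose that $r=1$, so that $\gamma=\Delta$. Dimensions are integers, so Proposition \ref{iso} gives $\dim\Lambda U\geq\dim U+\Delta$ for all large finite subspaces $U$. The bound in $(i)$ now follows from Corollary \ref{exact}. Equality holds for $A=\Lambda^n$ when $n$ is large.

Suppose that $r\geq2$. Fix $0<\varepsilon\leq1$ and put $K=\max(2,|L(A)|/|A|)$. We may assume that $\log_pK\leq\gamma(\log_p|A|)^{1-1/r}$, as otherwise there is nothing to prove. The subspace $U$ given by Theorem \ref{poly} then has $\dim U=(1+o(1))\log_p|A|$. By Proposition \ref{iso},
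$$(1+\varepsilon)\log_pK\geq\dim\Lambda U-\dim U\geq(\gamma-o(1))(\log_p|A|)^{1-1/r}.$$
In particular $K>2$ for large $A$, and since $\varepsilon$ is arbitrary the bound in $(ii)$ follows. For $A=\Lambda^n$, the Hilbert polynomial gives
$$\log_p\frac{|L(A)|}{|A|}\sim\frac{\Delta n^{r-1}}{(r-1)!}\sim\gamma(\log_p|A|)^{1-1/r},$$
so the constant is sharp.
\end{proof}

\section{Proof of Theorems \ref{exponent} and \ref{zero}}

To use Lemma \ref{extremal} over $\Q$, we reduce modulo a large prime. The next lemma shows that the condition on subspaces survives this reduction.

\begin{lem}\label{reduction}
Let $L_1,\dots,L_k:\Z^d\to\Z^{d'}$ be linear, and suppose that $\dim L(U)\geq\theta\dim U$ for every subspace $U\subset\Q^d$. Then, for all large primes $p$, the same inequality holds for every subspace of $\F_p^d$.
\end{lem}

\begin{proof}
Consider $g(U)=\dim L(U)-\theta\dim U$ on the subspaces of $\overline{\Q}^{\,d}$. It takes finitely many values. We have $L(U+U')=L(U)+L(U')$ and $L(U\cap U')\subset L(U)\cap L(U')$, so
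$$g(U+U')+g(U\cap U')\leq g(U)+g(U').$$
Thus the sum of two minimizers of $g$ is a minimizer, and there is a unique largest one. It is invariant under the Galois group of $\overline\Q$ over $\Q$, and so it has a rational basis. Therefore $g\geq0$ everywhere.

Consider the assertion that, for each $j\leq d$, every subspace $U$ of dimension $j$ has $\dim L(U)\geq\lceil\theta j\rceil$. This is a first-order sentence in the language of rings, and we have shown that it holds over $\overline\Q$. By the Lefschetz principle it holds over $\overline{\F}_p$ for all large $p$. In particular it holds for the subspaces defined over $\F_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exponent}]
Over $\F_p$, apply Lemma \ref{extremal} in the span of $A$, with $\eta=0$ and $X$ uniform on $A$. It gives a subspace $U$ with
$$0\leq\log|L(U)|-\theta\log|U|\leq\log|L(A)|-\theta\log|A|.$$
Taking $A$ to be a subspace shows that $\theta$ cannot be increased.

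Over $\Q$, restrict the maps to the span of $A$. Choose bases in which $A$ and the matrices of the $L_i$ are integral. For a large prime $p$, reduction modulo $p$ is injective on $A$ and does not increase $|L(A)|$. The inequality follows from Lemma \ref{reduction} and the case already proved.

For sharpness, fix a basis of a nonzero subspace $U$ of finite dimension. Let $A$ consist of the combinations of this basis with coefficients in $\{1,\dots,N\}$. Then $|A|=N^{\dim U}$, while $|L(A)|=O(N^{\dim L(U)})$ as $N\to\infty$.
\end{proof}

Theorem \ref{zero} also needs the weak polynomial Freiman--Ruzsa theorem over the integers. It was proved in \cite{GGMT1}, using a reduction from \cite{GMT}.

\begin{thm}\label{weak}\cite{GGMT1} There is an absolute constant $C_1$ with the following property. If $A\subset\Z^d$ is finite and nonempty, $K\geq3/2$ and $|A+A|\leq K^2|A|$, then some $A'\subset A$ with $|A'|\geq K^{-C_1}|A|$ lies in an affine subspace of dimension at most $C_1\log K$.
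\end{thm}

\begin{proof}[Proof of Theorem \ref{zero}]
Take $C=2C_1+2$. Since $W$ is torsion-free, $|L_1A+L_2A|\geq2|A|-1$, and so $K\geq3/2$. The proof of \eqref{doubling} applies here too, and $A$ lies in a lattice. So Theorem \ref{weak} provides a subset $A'$. After translating $A$, which does not affect $|L(A)|$, we may assume that $A'$ lies in a subspace $V'$ of dimension at most $C_1\log K$.

As $|A|\geq K^C$, we have $|A'|\geq|A|^{1/2}>1$. Therefore
$$|L(A')|\leq K^{C_1+1}|A'|\leq|A'|^{1+C\log K/\log|A|}.$$
Now apply Theorem \ref{exponent} to the restrictions of the maps to $V'$. The infimum in that theorem is attained, because $V'$ has finite dimension. This gives the required subspace $U$.

Finally, suppose that $\dim L(U)>\dim U$ for every nonzero $U$ of finite dimension. The bound \eqref{gap} is trivial for $|A|=1$, so let $|A|\geq2$. If $|A|\geq K^C$, the subspace just found satisfies
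$$1\leq\dim L(U)-\dim U\leq\frac{C^2\log^2K}{\log|A|}.$$
Otherwise $\log K>C^{-1}\log|A|$. In either case $\log K\geq(2C)^{-1}\sqrt{\log|A|}$, which proves \eqref{gap}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} Ar\i kan E. (2009), Channel polarization: a method for constructing capacity-achieving codes for symmetric binary-input memoryless channels, {\em IEEE Transactions on Information Theory}, {\bf 55}, 3051--3073.

\bibitem{BS1} Balog A. and Shakan G. (2014), On the sum of dilations of a set, {\em Acta Arithmetica}, {\bf 164}, 153--162.

\bibitem{BS2} Balog A. and Shakan G. (2014), Sum of dilates in vector spaces, arXiv:1410.8614.

\bibitem{Bl} Bloom T.\,F. (2025), A polynomial Freiman--Ruzsa inverse theorem for function fields, arXiv:2501.11580.

\bibitem{Bu} Bukh B. (2008), Sums of dilates, {\em Combinatorics, Probability and Computing}, {\bf 17}, 627--639.

\bibitem{Ch} Christ M. (2013), The optimal constants in H\"older--Brascamp--Lieb inequalities for discrete Abelian groups, arXiv:1307.8442.

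\bibitem{CL1} Conlon D. and Lim J. (2022), Sums of transcendental dilates, arXiv:2212.10128.

\bibitem{CL2} Conlon D. and Lim J. (2025), Sums of algebraic dilates, arXiv:2508.18586.

\bibitem{GN} Geng Y. and Nair C. (2014), The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages, {\em IEEE Transactions on Information Theory}, {\bf 60}, 2087--2104.

\bibitem{GGMT1} Gowers W.\,T., Green B., Manners F. and Tao T. (2025), On a conjecture of Marton, {\em Annals of Mathematics}, {\bf 201}, 515--549.

\bibitem{GGMT2} Gowers W.\,T., Green B., Manners F. and Tao T. (2024), Marton's conjecture in abelian groups with bounded torsion, arXiv:2404.02244.

\bibitem{GMT} Green B., Manners F. and Tao T. (2023), Sumsets and entropy revisited, arXiv:2306.13403.

\bibitem{GT} Green B. and Tao T. (2006), Compressions, convex geometry and the Freiman--Bilu theorem, {\em Quarterly Journal of Mathematics}, {\bf 57}, 495--504.

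\bibitem{KK} Kaveh K. and Khovanskii A.\,G. (2012), Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory, {\em Annals of Mathematics}, {\bf 176}, 925--978.

\bibitem{KL} Konyagin S. and \L aba I. (2006), Distance sets of well-distributed planar sets for polygonal norms, {\em Israel Journal of Mathematics}, {\bf 152}, 157--179.

\bibitem{LN} Lau C.\,W. and Nair C. (2024), An entropic inequality in finite Abelian groups analogous to the unified Brascamp--Lieb inequality and the entropy power inequality, {\em IEEE International Symposium on Information Theory}.

\bibitem{Le} Lecouvey C. (2014), Pl\"unnecke and Kneser type theorems for dimension estimates, {\em Combinatorica}, {\bf 34}, 331--358.

\bibitem{Mu} Mudgal A. (2019), Sums of linear transformations in higher dimensions, arXiv:1902.07665.

\bibitem{Pe} Petridis G. (2012), New proofs of Pl\"unnecke-type estimates for product sets in groups, {\em Combinatorica}, {\bf 32}, 721--733.

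\bibitem{Ya} Yan X.-H. (2026), Sums of several linear transformations, arXiv:2612.05519.

\end{thebibliography}
\end{document}
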